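\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{The shift-exchange distance of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric group $S_n$ is generated by the cycle $(1\,2\,\cdots\,n)$ and the transposition $(1\,2)$. The resulting cubic Cayley graph, known as the LRX graph, serves as a benchmark for heuristic pathfinding. We express its distances exactly as the optimal values of an integer minimization problem and deduce that a shortest path between any two of its $n!$ vertices can be found in time $O(n^4)$. The same holds in the directed Cayley graph. We also show that, in the undirected graph, the distance between two random vertices is $5n^2/12$ minus a term of order $n^{3/2}$, whose limit law is that of the maximum of an explicit Gaussian process on the circle. This disproves the conjecture that the distance is asymptotically Gumbel distributed.
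\end{abstract}
\maketitle

\section{Introduction}

A list $(t_1,\ldots,t_n)$ of $n\geq3$ distinct tokens can be rearranged arbitrarily using three moves: the \emph{left shift} $L$, which changes it into $(t_2,\ldots,t_n,t_1)$, the \emph{right shift} $R=L^{-1}$, and the \emph{exchange} $X$ of its first two entries. These moves are the edges of the \emph{LRX graph}, the Cayley graph of $S_n$ for its usual pair of generators. When $R$ is not allowed, one obtains a directed graph, the \emph{LX graph}, whose study goes back to Glushkov~\cite{Glushkov}. The diameter~\cite{Antiufeev,BKL,CayleyRL}, the random walks~\cite{DSC}, and the Hamiltonian paths and cycles~\cite{SW} of these graphs have all been investigated. We consider the following problem: given two lists, find a shortest sequence of moves from one to the other.

For permutation groups given by arbitrary generators, this problem is NP-hard~\cite{EG}, and it is PSPACE-complete when the length is written in binary~\cite{Jerrum}. It remains NP-hard for prefix reversals~\cite{BFR} and for the transpositions along the edges of a tree~\cite{Trees}. It is polynomial for adjacent transpositions and, by a theorem of Jerrum~\cite{Jerrum}, for cyclically adjacent transpositions. The LRX graph differs from the latter case in that one also pays for travelling from each transposition to the next, so that the order of the transpositions matters.

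As far as we know, no polynomial algorithm was available for the LRX graph. Chervov et al.~\cite{CayleyRL} explore it exhaustively for $n\leq15$ and use it as their main benchmark for pathfinding by reinforcement learning. They also give an algorithm that finds a path of length at most $n(n-1)/2+3n$, though in general not a shortest one. Optimal decomposition algorithms and explicit descriptions of the word metric are among the goals of the programme on Cayley graphs set out in~\cite{CayleyGrowth}. We obtain both for the LRX and LX graphs. The description is Theorem~\ref{thm.formula} below, and it leads to our main result.

\begin{thm}\label{thm.main}
A shortest path between two given vertices of the LRX graph of $S_n$ can be found in time $O(n^4)$. The same is true for the LX graph.
\end{thm}

Here, an arithmetic operation on integers with $O(\log n)$ bits takes unit time. After renaming the tokens, we can assume that the first list is $(1,\ldots,n)$. We denote by $\sigma(i)$ the position of token $i$ in the second list, by $\ell(\sigma)$ the distance between the lists in the LRX graph, and by $\ell^+(\sigma)$ their distance in the LX graph.

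The description of the metric also tells how distances are distributed. On the basis of their computations, Chervov et al.~\cite{CayleyRL} conjecture that the distribution of $\ell$ over $S_n$ approaches a left-skewed Gumbel law. There is indeed a limit law, but it is a different one.

\begin{thm}\label{thm.law}
If $\sigma$ is uniformly distributed in $S_n$, then $n^{-3/2}\bigl(5n^2/12-\ell(\sigma)\bigr)$ converges in distribution, as $n$ goes to infinity, to
$$
Y=\max_{\theta\in[0,1]}\ \sum_{k\geq1}\frac{2-(-1)^k}{\sqrt{2}\,\pi^2k^2}\bigl(\alpha_k\cos2\pi k\theta+\beta_k\sin2\pi k\theta\bigr),
$$
where the $\alpha_k$ and $\beta_k$ are independent standard Gaussian variables. In particular, the mean distance in the LRX graph is $(5/12+o(1))n^2$, and no affine normalization of $\ell(\sigma)$ converges to a Gumbel law.
\end{thm}

To prove these theorems, we place the tokens on a circular track with $n-1$ stations, in such a way that each shift moves a single token, and we attach a winding number to each token. The distance is then the minimum of the sum of three functions of these numbers: a quadratic one for the exchanges, a separable one for the shifts that bring the tokens to their destinations, and a third one for the detours needed to reach the tokens. One more parameter makes the quadratic function separable. Once it is fixed, we show that the detours move the optimum by at most two units.

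Several ingredients come from earlier work. Counting transpositions on a circle through winding numbers is due to Jerrum~\cite{Jerrum}. Cardinal, Pournin, and Valencia-Pabon~\cite{CPV} count rotations pair by pair in order to write a distance exactly as the minimum of a quadratic function with one variable per element, and we use this technique for the exchanges. Sorting with a vehicle that carries one object is related to Karp's elevator problem~\cite[Section 5.4.8]{Knuth} and to the transportation problems of Atallah and Kosaraju~\cite{AK}. The way we splice cycles and grow intervals follows the treatment of such a vehicle on a path, by Graf~\cite{Graf} and in the task \emph{Ancient Books} of the 2017 International Olympiad in Informatics. Finally, separating a quadratic form of our kind with one extra parameter is a known method for finding nearest points in the lattice $A_n^*$~\cite{MCQ}.

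The track is described in Section~\ref{sec.track} and the expression for the distance is established in Section~\ref{sec.model}. We minimize this expression in Section~\ref{sec.algo}, which proves Theorem~\ref{thm.main}, and we derive Theorem~\ref{thm.law} from it in Section~\ref{sec.law}.

\section{Tracks, routings, and windows}\label{sec.track}

Fix $\sigma$ in $S_n$. By a \emph{word}, we mean a sequence of moves that transforms $(1,\ldots,n)$ into the list where each token $i$ has position $\sigma(i)$. We denote
$$
N=n-1\quad\mbox{and}\quad a_k=\max\{0,k-2\}\mbox{ for }1\leq k\leq n,
$$
and we call the residues modulo $N$ \emph{stations}.

Along a word, each token has an integer \emph{coordinate}. The coordinate of token $i$ is initially $a_i$. A move $L$ adds $1$ to the coordinate of the token that is second in the list before the move, and a move $R$ subtracts $1$ from the coordinate of the token that is first before the move. We say that this token is \emph{carried}. An exchange does not modify any coordinate. If $f$ is the number of left shifts minus the number of right shifts performed so far, then
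\begin{equation}\label{eq.invariant}
\mbox{the token in position $k$ has coordinate congruent to $f+a_k$ modulo $N$.}
\end{equation}
Indeed, this holds initially and is preserved by $X$ since $a_1=a_2$. After a move $L$, the tokens are at stations $f+1,f+1,f+2,\ldots,f+N-1,f$ in the order of the new list, where $f$ is the value before the move. Hence $L$ preserves \eqref{eq.invariant}, and so does its inverse.

One can picture a cart located at station $f$ of a circular track. There are two tokens at this station and one at every other station. At each step the cart moves forward or backward and carries one of its two tokens. Either token can be carried in either direction, if necessary after an exchange. Moreover, the stations of the tokens determine the list up to the order of its first two entries.

\begin{defn}
A \emph{routing} is a pair $(c,x)$ where $c\in\{0,\ldots,N-1\}$ and $x\in\Z^n$. The \emph{displacement} of token $i$ in this routing is
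$$
d_i=c+a_{\sigma(i)}-a_i+Nx_i,
$$
and the \emph{route} of $i$ is the monotone walk from $a_i$ to $a_i+d_i$.
\end{defn}

By \eqref{eq.invariant}, every word has a unique routing such that the cart ends at station $c$ and the coordinate of each token $i$ ends at $a_i+d_i$.

Once $c$ is fixed, the tokens are organized into cycles as follows. Think of the cart and of the $N$ stations as $n$ places, each holding one token. The \emph{source} of token $1$ is the cart and that of any other token $i$ is station $a_i$. The \emph{target} of token $i$ is the cart if $\sigma(i)=1$ and station $c+a_{\sigma(i)}$ otherwise. The \emph{successor} of $i$ is the token whose source is the target of $i$. This defines a permutation of the tokens, whose cycles we simply call the \emph{cycles}. The \emph{main cycle} is the one that contains token $1$.

On the track, the routes of the tokens of the main cycle concatenate into a walk from $0$ to $c$, and those of any other cycle concatenate into a closed walk. The \emph{total} of a cycle is the sum of the displacements of its tokens. It is a multiple of $N$, except possibly for the main cycle. A cycle is \emph{long} when its total is at least $N$ in absolute value. In that case its routes visit every station.

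The next definition measures how far the cart has to leave the routes in order to reach the tokens that must be moved.

\begin{defn}
A \emph{window} is an interval $J=[l,r]$ of at most $N$ integers that contains $0$. Token $i$ \emph{belongs} to $J$ when $a_i$ is congruent modulo $N$ to an element $p_i$ of $J$, which is then unique. A window is \emph{complete} when every token $i$ with $d_i\not\equiv0\pmod N$ belongs to it.

A window $[l,r]$ with fewer than $N$ elements has two \emph{extensions}. The extension to $[l,r+1]$ is \emph{free} when $p_i+d_i>r$ for some token $i$ that belongs to $[l,r]$, and the extension to $[l-1,r]$ is free when $p_i+d_i<l$ for some such token. A free extension costs $0$ and any other extension costs $1$. We denote by $\kappa(c,x)$ the least cost of a sequence of extensions from $\{0\}$ to a complete window.
\end{defn}

Windows with $N$ elements are complete, so $\kappa(c,x)<N$. Note that the cycles and the complete windows depend on $c$ but not on $x$, and that the cost of extending a window only depends on the displacements of the tokens that belong to it.

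\begin{prop}\label{prop.closed}
Assume that a window $J$ has fewer than $N$ elements and no free extension. If a token of some cycle belongs to $J$, then the routes of this cycle only visit stations of $J$. Consequently, any window to which a token of a long cycle belongs can be extended at no cost into a window with $N$ elements.
\end{prop}
\begin{proof}
If $i$ belongs to $J$, then $p_i$ and $p_i+d_i$ are both in $J$, so the route of $i$ only visits stations of $J$. The successor of $i$ either is token $1$ or starts at station $p_i+d_i$. In both cases it belongs to $J$, and the first statement follows by induction. For the second one, perform free extensions as long as possible and recall that a long cycle visits every station.
\end{proof}

\section{An exact model for the shift-exchange distance}\label{sec.model}

For $i<j$, let $\varepsilon_{ij}$ be $1$ if $\sigma(i)>\sigma(j)$ and $0$ otherwise. These numbers sum to the number $\inv(\sigma)$ of inversions of $\sigma$. Given a routing $(c,x)$, we denote
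$$
m_{ij}=x_j-x_i-\varepsilon_{ij},\qquad Q(x)=\sum_{i<j}m_{ij}^2,
$$
and
$$
F(c,x)=Q(x)+\sum_{i=1}^n|d_i|+2\kappa(c,x).
$$
We will show that the minimum of $F$ is $\ell(\sigma)$. Let us first count exchanges.

\begin{lem}\label{lem.exchange}
Consider a word with routing $(c,x)$.
\begin{enumerate}
\item[(i)] If it is shortest among all words, or among the words without right shifts, then it contains exactly $Q(x)$ exchanges.
\item[(ii)] In any case, one can delete exchanges from it so as to obtain a word with the same routing and exactly $\sum_{i<j}|m_{ij}|$ exchanges.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_i$ be the current coordinate of token $i$, decreased by $1/2$ if $i$ is first in the list. By \eqref{eq.invariant}, these numbers are pairwise distinct modulo $N$. For $i<j$, consider
$$
\mu_{ij}=\left\lfloor\frac{\xi_j-\xi_i}{N}\right\rfloor.
$$
The sequence $-1/2,a_2,\ldots,a_n$ is increasing and its ends differ by less than $N$. Hence $\mu_{ij}$ is equal to $0$ at the beginning of the word and to $m_{ij}$ at its end.

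Modulo $N$, a left shift moves two of the $\xi_i$ from $f-1/2$ and $f$ to $f$ and $f+1/2$. If this is done continuously and at equal speeds, then no two of the $\xi_i$ ever become congruent. Therefore, shifts do not change any $\mu_{ij}$. An exchange of tokens $i$ and $j$ occurs when the coordinate of $j$ exceeds that of $i$ by $kN$ for some integer $k$. It changes $\mu_{ij}$ from $k-1$ to $k$ or from $k$ to $k-1$, and does not affect any other pair.

Now suppose that two exchanges involve the same tokens $i$ and $j$, and delete both. Between these two moments, $i$ and $j$ play each other's roles, and afterwards the lists are the same as before. We therefore obtain a shorter word. Under the assumption of (i), each pair is thus exchanged at most once. Then $m_{ij}=\pm1$ for the exchanged pairs and $m_{ij}=0$ for the others, which proves (i).

A word has at least $\sum|m_{ij}|$ exchanges. If it has more, then some $\mu_{ij}$ is not monotone, so two consecutive exchanges of the pair $i,j$ have opposite effects on it. They occur with the same value of $k$. Hence the coordinates of $i$ and $j$ change by the same amount between them, and deleting both exchanges preserves the routing. Repeating this proves (ii).
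\end{proof}

We turn to the shifts, beginning with a lower bound.

\begin{lem}\label{lem.lower}
A word with routing $(c,x)$ has at least $\sum_i|d_i|+2\kappa(c,x)$ shifts.
\end{lem}
\begin{proof}
The values taken so far by the integer $f$ form an interval $J$ that contains $0$. Follow the growth of $J$ until it has $N$ elements or the word ends. This gives a sequence of extensions from $\{0\}$. A token that does not belong to the current window has not been carried yet, so the last window is complete. At least $\kappa(c,x)$ of these extensions are therefore not free.

For each token $i$ that belongs to the last window, translate its coordinate and its route by the multiple $p_i-a_i$ of $N$, so that they start at $p_i$. During the period under consideration, the coordinate of a token that belongs to $J$ stays in $J$, and it is equal to $f$ whenever the token is about to be carried. This follows by induction, as two congruent elements of a window are equal.

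Consider an extension from $[l,r]$ to $[l,r+1]$ that is not free. The corresponding shift carries some token $i$ from $r$ to $r+1$, while $p_i\leq r$ and $p_i+d_i\leq r$. Hence, along the whole word, $i$ crosses the segment $[r,r+1]$ at least twice, and this segment is not on its route. The extensions to the left are symmetric, and different extensions give different segments. In addition, every token $i$ crosses each of the $|d_i|$ unit segments of its route. As each shift carries one token across one segment, the bound follows.
\end{proof}

Conversely, each routing provides a word.

\begin{lem}\label{lem.upper}
For every routing $(c,x)$, there is a word of length at most $F(c,x)$. If $\kappa(c,x)=0$ and all the $d_i$ are non-negative, then this word can be chosen without right shifts.
\end{lem}
\begin{proof}
We first build a tour of the cart. The cart holds one token, which it carries at each step, and it can trade this token for the one held by the station where it stands.

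The main cycle is \emph{performed} as follows. The cart carries token $1$ along its route, trades it for its successor, carries that token along its route, and so on until it arrives at station $c$ with the last token of the cycle. Any other cycle can be performed in the middle of a tour, at a moment when the cart visits the source of one of its tokens $i$. The cart trades the token $j$ it holds for $i$ and goes through the cycle in the same way. It comes back with the last token of the cycle, trades it for $j$, and resumes the tour. Different cycles make their trades at different stations, so the rest of the tour is not affected.

Consider a sequence of extensions of cost $\kappa(c,x)$ from $\{0\}$ to a complete window. Along this sequence, we maintain a tour that visits all the stations of the current window and performs the cycles of all the tokens that belong to it. For $\{0\}$, we take the main cycle and insert the cycle of token $2$ if it is a different one. Suppose that $[l,r]$ is extended to $[l,r+1]$, the other case being symmetric. If the extension is free, then the tour already visits station $r+1$. Otherwise we insert one step forward and one step backward at a visit of station $r$, which does not change any displacement. We then insert the cycle of the token whose source is station $r+1$, unless it is already performed.

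Let $U$ be the set of the tokens whose cycles are not performed in the end. As the last window is complete, $N$ divides $d_i$ for all $i$ in $U$, so these tokens are at their targets already. The tour can therefore be turned into a word by inserting exchanges where needed. This word has
$$
\sum_{i\notin U}|d_i|+2\kappa(c,x)
$$
shifts, and its routing is obtained from $(c,x)$ by subtracting $d_i/N$ from $x_i$ for every $i$ in $U$. Each token is in $N$ pairs, so such a subtraction increases $\sum|m_{ij}|$ by at most $|d_i|$. By Lemma~\ref{lem.exchange}(ii), and since $|m_{ij}|\leq m_{ij}^2$, the number of exchanges can be reduced to at most $Q(x)+\sum_{i\in U}|d_i|$. The length of the word is then at most $F(c,x)$. Under the additional assumptions, all the steps of the tour are forward.
\end{proof}

These lemmas describe the two metrics.

\begin{thm}\label{thm.formula}
The distance $\ell(\sigma)$ is the minimum of $F$ over all routings. The distance $\ell^+(\sigma)$ is the minimum of $F$ over the routings such that $\kappa(c,x)=0$ and $d_i\geq0$ for all $i$.
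\end{thm}
\begin{proof}
The minima are upper bounds by Lemma~\ref{lem.upper}. By Lemmas~\ref{lem.exchange}(i) and~\ref{lem.lower}, a shortest word of either kind has length at least $F(c,x)$, where $(c,x)$ is its routing. If it has no right shift, then the $d_i$ are non-negative and their sum is the number of shifts, so that $\kappa(c,x)=0$ by Lemma~\ref{lem.lower}.
\end{proof}

For instance, the moves $X,L,L,X,R,R$ transform $(1,2,3,4)$ into $(2,1,4,3)$. The routing of this word is $c=0$, $x=0$, and the displacements are $0,0,1,-1$. Neither extension of $\{0\}$ is free, $\kappa$ is equal to $1$, and $F=2+2+2$.

\section{The shift-exchange distance and separable optimization}\label{sec.algo}

We now minimize $F$. The two graphs are treated together: in the case of the LX graph, each $x_i$ is restricted to the half-line of integers on which $d_i\geq0$, and the extensions that are not free are given an infinite cost. We start by separating the variables in $Q$.

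\begin{prop}\label{prop.separate}
For every $x$ in $\Z^n$,
\begin{equation}\label{eq.Q}
Q(x)=\inv(\sigma)+\sum_{i=1}^n\bigl(nx_i^2+2(\sigma(i)-i)x_i\bigr)-\Bigl(\sum_{i=1}^nx_i\Bigr)^2.
\end{equation}
Moreover, the distance is the minimum of
\begin{equation}\label{eq.Fs}
\inv(\sigma)+s^2+\sum_{i=1}^nh_i(x_i)+2\kappa(c,x)
\end{equation}
over the routings $(c,x)$ and the integers $s$ with $|s|\leq3n$, where
$$
h_i(t)=nt^2+2(\sigma(i)-i-s)t+|c+a_{\sigma(i)}-a_i+Nt|.
$$
\end{prop}
\begin{proof}
We have $\sum_{i<j}(x_j-x_i)^2=n\sum x_i^2-(\sum x_i)^2$. The coefficient of $x_j$ in $\sum_{i<k}\varepsilon_{ik}(x_k-x_i)$ is
$$
|\{i<j:\sigma(i)>\sigma(j)\}|-|\{k>j:\sigma(k)<\sigma(j)\}|=j-\sigma(j).
$$
Expanding the squares in $Q$ now gives \eqref{eq.Q}. It follows that \eqref{eq.Fs} is equal to $F(c,x)+(s-\sum x_i)^2$, and it remains to check that $|\sum x_i|\leq3n$ when $F$ is minimal.

For the routing with $c=0$ and $x=(1,\ldots,1)$, all displacements are positive, their sum is $nN$, and all the extensions to the right are free. Both distances are therefore at most $\inv(\sigma)+nN\leq3nN/2$. In an optimal routing, we thus have $|\sum d_i|\leq3nN/2$. Since $\sum d_i=nc+N\sum x_i$, the claim follows.
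\end{proof}

There are $O(n^2)$ pairs $(c,s)$. We fix one of them, write $\kappa(x)$ for $\kappa(c,x)$, and denote $H(x)=\sum_ih_i(x_i)$. Each $h_i$ is convex and consists of two quadratic pieces, so an integer $y_i$ that minimizes it can be found in constant time. By convexity, moving a coordinate of $x$ towards the corresponding coordinate of $y$ does not increase $H(x)$.

The vector $y$ need not minimize $H+2\kappa$, because sending a token the other way around the track can spare detours. However, very few such changes are enough to create a long cycle, and no detour is needed once this cycle is reached.

To make this precise, call \emph{unit vectors at $i$} the two vectors whose only non-zero coordinate is the $i$th one and is equal to $\pm1$. A vector is \emph{basic} if it is $y$, or the sum of $y$ and a unit vector at a token of the main cycle. For a vector $z$ and a token $i$, let $g_z(i)$ be the least cost, for the routing $(c,z)$, of a sequence of extensions from $\{0\}$ to a window to which $i$ belongs. This number does not depend on $z_i$.

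\begin{lem}\label{lem.two}
The minimum of $H+2\kappa$ is the least of the following numbers:
\begin{enumerate}
\item[(i)] $H(z)+2\kappa(z)$, where $z$ is basic;
\item[(ii)] $H(y+u+v)$, where $u$ and $v$ are unit vectors at tokens of the main cycle, and this cycle is long for $y+u+v$;
\item[(iii)] $H(z+v)+2g_z(i)$, where $z$ is basic, $v$ is a unit vector at a token $i$ outside of the main cycle, and the cycle of $i$ is long for $z+v$.
\end{enumerate}
It is attained at the vector $z$, $y+u+v$, or $z+v$ that gives this least number.
\end{lem}
\begin{proof}
By Proposition~\ref{prop.closed}, we have $\kappa(y+u+v)=0$ in (ii) and $\kappa(z+v)\leq g_z(i)$ in (iii). Hence, each of the listed numbers is at least the value of $H+2\kappa$ at the corresponding vector. We show that, for any $x$ with $\kappa(x)$ finite, one of them is at most $H(x)+2\kappa(x)$.

First assume that the sum of $|x_i-y_i|$ over the main cycle is at least $2$. There are then unit vectors $u$ and $v$ at tokens of the main cycle, possibly equal, such that $y+u$, $y+v$, and $y+u+v$ lie coordinatewise between $y$ and $x$. The totals of the main cycle for $y$ and for these three vectors are
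$$
T,\quad T+\alpha N,\quad T+\beta N,\quad T+(\alpha+\beta)N,
$$
where $\alpha,\beta\in\{-1,1\}$. Two of these numbers differ by $2N$, so the main cycle is long for one of the four vectors. At that vector, $\kappa$ vanishes and $H$ is at most $H(x)$. This gives a number of type (i) or (ii) as required.

Otherwise, the vector $z$ that agrees with $x$ on the main cycle and with $y$ elsewhere is basic, and $H(z)\leq H(x)$. Consider a sequence of extensions from $\{0\}$ to a complete window whose cost for $x$ is $\kappa(x)$. If $x$ and $z$ agree on all the tokens that belong to its last window, then it has the same cost for $z$. In that case $\kappa(z)\leq\kappa(x)$ and we are done.

If not, stop at the first window to which some token $i$ with $x_i\neq z_i$ belongs. The extensions made until then have the same cost for $x$ and $z$, so that $g_z(i)\leq\kappa(x)$. The cycle of $i$ is not the main one, and its total for $z$ is a multiple of $N$. If this total is not zero, then $\kappa(z)\leq g_z(i)$ by Proposition~\ref{prop.closed}, and a number of type (i) is suitable. If it is zero, let $v$ be the unit vector at $i$ with the sign of $x_i-z_i$. The cycle of $i$ is long for $z+v$, and $H(z+v)\leq H(x)$. A number of type (iii) is then suitable.
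\end{proof}

There are only $O(n^2)$ windows, so Lemma~\ref{lem.two} already yields a polynomial algorithm. The announced running time relies on the fact that most basic vectors require very few windows to be examined.

\begin{lem}\label{lem.time}
All the numbers listed in Lemma~\ref{lem.two} can be computed in time $O(n^2)$.
\end{lem}
\begin{proof}
There are $O(n^2)$ such numbers. Once $H(y)$ and the totals of the cycles for $y$ are known, each of the required values of $H$ and each test for a long cycle takes constant time. We only need to compute $\kappa(z)$ and all the $g_z(i)$ for the at most $2n+1$ basic vectors $z$.

Fix a basic vector $z$. In time $O(n)$, we compute the largest and smallest values of $p_i+d_i$ over the tokens that belong to each window of the form $[l,0]$ or $[0,r]$. The cost of any extension is then available in constant time. Starting from $\{0\}$, we perform free extensions as long as possible and obtain a window $K_z$. Let $b_z=N-|K_z|$.

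We can compute $\kappa(z)$ and $g_z$ using sequences that start from $K_z$. Indeed, $K_z$ is reached at no cost. Conversely, given a sequence that starts from $\{0\}$, replace each of its windows by the union with $K_z$, omit repetitions, and stop if a window with $N$ elements is reached. A free extension that is not omitted remains free, so the cost does not increase. Moreover, every token that belonged to the last window still does.

The windows that contain $K_z$ and their extensions form an acyclic graph of size $O(1+b_z^2)$, in which we compute all the distances from $K_z$ in linear time. The number $g_z(i)$ is $0$ if $i$ belongs to $K_z$, and otherwise it is the least distance to a window with an endpoint congruent to $a_i$. The number $\kappa(z)$ is the least distance to a complete window, and completeness is tested in constant time using prefix counts. Hence $z$ is treated in time $O(n+b_z^2)$.

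By Proposition~\ref{prop.closed}, the routes of the main cycle for $z$ avoid the $b_z$ stations outside of $K_z$. Two distinct basic vectors give two distinct routes to some token of the main cycle. These routes have the same origin and their ends are at least $N$ apart, so together they visit every station. It follows that no station is outside of $K_z$ for two basic vectors $z$. Thus $\sum_zb_z\leq N$, and the total time is $O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We apply Lemmas~\ref{lem.two} and~\ref{lem.time} to each of the $O(n^2)$ pairs $(c,s)$. By Proposition~\ref{prop.separate}, this gives the distance and a routing that minimizes $F$ in time $O(n^4)$. The construction of Lemma~\ref{lem.upper} turns this routing into a shortest word. The tour has $O(n^2)$ steps and is built by $O(n)$ insertions. After that, $O(n^2)$ pairs of exchanges are deleted, each of which is found by reading the word once. The construction therefore takes time $O(n^4)$ as well.
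\end{proof}

\section{The shift-exchange distance of random permutations}\label{sec.law}

In this section, $\sigma$ is uniformly distributed in $S_n$ and we denote
$$
\delta_i=\frac{\sigma(i)-i}{n},\qquad A=\inv(\sigma)-n\sum_{i=1}^n\delta_i^2.
$$
For a real number $\eta$, consider the function of period $1$
$$
\varphi_\eta(t)=\min_{k\in\Z}\bigl((t+k)^2+|t+k-\eta|\bigr).
$$
Up to a linear error, the distance is the solution of a problem in two real variables.

\begin{lem}\label{lem.approx}
Uniformly over $\sigma$,
$$
\ell(\sigma)=A+n\min_{\theta\in[0,1],\ |\eta|\leq1}\ \sum_{i=1}^n\varphi_\eta(\delta_i-\theta)+O(n).
$$
\end{lem}
\begin{proof}
Since $\kappa<N$, Theorem~\ref{thm.formula} shows that $\ell(\sigma)$ is within $O(n)$ of the minimum of $Q(x)+\sum|d_i|$. Let $t_i=\delta_i+x_i$. We compare that minimum with
\begin{equation}\label{eq.real}
\min_{x\in\Z^n,\ \gamma\in\mathbb{R}}\Bigl(Q(x)+n\sum_{i=1}^n|t_i-\gamma|\Bigr).
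\end{equation}
Adding the same integer to $\gamma$ and to all the $x_i$ does not change this expression, so we can assume that $0\leq-\gamma<1$. Then $-\gamma$ is within $2/n$ of $c/n$ for some $c$ in $\{0,\ldots,N-1\}$, and $|d_i-(nt_i+c)|\leq1+|x_i|$. Both minima are $O(n^2)$, as one sees by taking $x=0$. As $Q$ is non-negative, both are attained at points where $\sum|x_i|=O(n)$. They therefore differ by $O(n)$.

The $\delta_i$ sum to $0$, so \eqref{eq.Q} can be rewritten as
$$
Q(x)=A+n\sum_{i=1}^nt_i^2-\Bigl(\sum_{i=1}^nt_i\Bigr)^2=A+n\min_{\theta\in\mathbb{R}}\sum_{i=1}^n(t_i-\theta)^2.
$$
Setting $\eta=\gamma-\theta$ and minimizing over each $x_i$ separately, we find that \eqref{eq.real} is equal to $A+n\min_{\theta,\eta}\sum_i\varphi_\eta(\delta_i-\theta)$. Finally, $\varphi_\eta\geq|\eta|-1/4$ and $\varphi_0\leq3/4$, so that we can require $|\eta|\leq1$.
\end{proof}

We will use two classical results. The first gives the moments of the rank statistics $\inv(\sigma)$ and $S=\sum_i(\sigma(i)-i)^2$ of Kendall and Spearman~\cite{Daniels,Kendall}. Their means are $n(n-1)/4$ and $n(n^2-1)/6$, their variances are $n(n-1)(2n+5)/72$ and $n^2(n-1)(n+1)^2/36$, and their covariance is $n(n-1)(n+1)^2/36$. As $A=\inv(\sigma)-S/n$, we obtain
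\begin{equation}\label{eq.A}
\mathbb{E}A=\frac{(n-1)(n-2)}{12},\qquad\mathrm{Var}\,A=\frac{(n-1)(n-2)}{72}.
\end{equation}

The second is a case of Hoeffding's combinatorial central limit theorem~\cite{Hoeffding}. If $B_n$ are real $n\times n$ matrices with uniformly bounded entries and zero row and column sums, and if the mean of the squared entries of $B_n$ tends to $v>0$, then $n^{-1/2}\sum_jB_n(j,\sigma(j))$ converges in distribution to a centered Gaussian variable with variance $v$.

Denote $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and, for every non-zero integer $k$,
$$
Z_k=\frac{1}{\sqrt n}\sum_{j=1}^ne(k\delta_j).
$$

\begin{lem}\label{lem.fourier}
If $n$ divides $k$, then $Z_k=\sqrt n$, and otherwise $\mathbb{E}|Z_k|^2\leq2$. For every fixed $K$, the variables $Z_1,\ldots,Z_K$ converge jointly in distribution to $(\alpha_k+\sqrt{-1}\,\beta_k)/\sqrt2$, $1\leq k\leq K$.
\end{lem}
\begin{proof}
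The first statement is immediate. If $n$ does not divide $k$, then the sum of $e(k(i-j)/n)$ over the ordered pairs of distinct $i$ and $j$ is $-n$. Hence $e(k(\sigma(i)-\sigma(j))/n)$ has mean $-1/(n-1)$ when $i\neq j$, and $\mathbb{E}|Z_k|^2=1+1/(n-1)$.

Let $P$ be a non-zero real trigonometric polynomial of period $1$ and degree at most $K$, without constant term. When $n>2K$, the matrix with entries $P((j-i)/n)$ has zero row and column sums, and the mean of its squared entries is $\int_0^1P^2$. Hoeffding's theorem and the Cram\'er--Wold device give the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.law}]
Let $|\eta|\leq1$. The function $u\mapsto u^2+|u-\eta|$ is strictly convex and has its minimum in $[-1/2,1/2]$. There is a unique interval $I_\eta$ of length $1$ at whose ends it takes equal values, and $\varphi_\eta$ is the periodic extension of its restriction to $I_\eta$. In particular, $\varphi_\eta$ is continuous, and its derivative is monotone and bounded by $4$ in absolute value within $I_\eta$. Its Fourier coefficients thus satisfy $|\widehat\varphi_\eta(k)|\leq C/k^2$ for $k\neq0$, where $C$ is an absolute constant. Moreover, $|\varphi_\eta-\varphi_{\eta'}|\leq|\eta-\eta'|$. The mean
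$$
\Phi(\eta)=\int_{I_\eta}u^2\,du+\int_{I_\eta}|u-\eta|\,du
$$
of $\varphi_\eta$ is therefore continuous in $\eta$. It is at least $1/12+1/4=1/3$, with equality exactly when $I_\eta$ is centered at both $0$ and $\eta$, that is, when $\eta=0$.

Expanding $\varphi_\eta$ in its Fourier series gives
\begin{equation}\label{eq.expand}
\sum_{i=1}^n\varphi_\eta(\delta_i-\theta)=n\Phi(\eta)+\sqrt n\,W_n(\eta,\theta),
\end{equation}
where
$$
W_n(\eta,\theta)=\sum_{k\neq0}\widehat\varphi_\eta(k)Z_ke(-k\theta).
$$
By Lemma~\ref{lem.fourier}, $\mathbb{E}\sup|W_n|$ is bounded and, for $0<\rho\leq1$,
\begin{equation}\label{eq.modulus}
\begin{aligned}
\mathbb{E}\sup_{|\eta|\leq\rho,\ \theta}|W_n(\eta,\theta)-W_n(0,\theta)|&\leq\sum_{k\neq0}\min\Bigl\{\rho,\frac{2C}{k^2}\Bigr\}\mathbb{E}|Z_k|\\
&=O\bigl(\sqrt\rho+n^{-3/2}\bigr).
\end{aligned}
\end{equation}

Let $(\eta_n,\theta_n)$ minimize \eqref{eq.expand}. Comparing with $(0,\theta_n)$ shows that $\Phi(\eta_n)-1/3$ is at most $2n^{-1/2}\sup|W_n|$, so $\eta_n$ tends to $0$ in probability. The minimum of \eqref{eq.expand} lies between $n/3+\sqrt n\,W_n(\eta_n,\theta_n)$ and $n/3+\sqrt n\min_\theta W_n(0,\theta)$. It now follows from \eqref{eq.modulus}, \eqref{eq.A}, and Lemma~\ref{lem.approx} that
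\begin{equation}\label{eq.limit}
\frac{\ell(\sigma)-5n^2/12}{n^{3/2}}-\min_\theta W_n(0,\theta)
\end{equation}
tends to $0$ in probability.

As $\varphi_0(t)=t^2+|t|$ on $[-1/2,1/2]$, we have
$$
\widehat\varphi_0(k)=\frac{2(-1)^k-1}{2\pi^2k^2}.
$$
By Lemma~\ref{lem.fourier}, the terms of $W_n(0,\cdot)$ with $|k|>K$ have a sum whose expected uniform norm is $O(1/K+n^{-3/2})$, and the other terms converge jointly in distribution. Hence $W_n(0,\cdot)$ converges in distribution, for the uniform norm, to the almost surely uniformly convergent series
$$
\sum_{k\geq1}\sqrt2\,\widehat\varphi_0(k)\bigl(\alpha_k\cos2\pi k\theta+\beta_k\sin2\pi k\theta\bigr).
$$
Changing the signs of some terms does not affect the law of this series, and $|2(-1)^k-1|=2-(-1)^k$. Its minimum is thus distributed as $-Y$. Together with \eqref{eq.limit}, this proves the announced convergence. The estimate of the mean follows because $\ell(\sigma)/n^2$ is bounded.

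Finally, integrate the series that defines $Y$ against the probability densities $1\pm\cos2\pi\theta$. This shows that $Y\geq3|\alpha_1|/(2\sqrt2\,\pi^2)$, so $Y$ is non-negative and not constant. By the convergence of types theorem, any non-degenerate limit of affine normalizations of $\ell(\sigma)$ is an affine image of $Y$, and is therefore supported on a half-line. A Gumbel law, skewed either way, is supported on the whole real line.
\end{proof}

\end{document}
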